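# Distribution-free testing of decision trees in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Bshouty and Haddad-Zaknoon gave a polynomial-time tester that distinguishes size-$s$ decision trees from functions that are $\epsilon$-far, under the uniform distribution, from all trees of size $(s/\epsilon)^{O(\log(s/\epsilon))}$. We give a polynomial-time tester that works under every unknown distribution and has size bound $s^{O(\log s)}$, independent of $\epsilon$. Its query complexity is independent of the number of variables. The previous distribution-free tester with this size bound used $s^{O(\log s)}$ queries and time.

## 1. Introduction

The *size* of a decision tree is its number of leaves. A *distribution-free $(s,S)$-tester* can query $f:\{0,1\}^n\to\{0,1\}$ and draw labelled examples from an unknown distribution $\mathcal D$. With probability at least $2/3$, it must

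- accept if $f$ is computed by a tree of size at most $s$;
- reject if $\Pr_{\mathcal D}[f\ne T]\ge\epsilon$ for every tree $T$ of size at most $S$.

The table compares the best previous bounds with ours. Running times omit polynomial factors in $n$.

| Source | Distribution | $S$ | Time |
|---|---|---|---|
| Blanc, Lange, Tan [3] | uniform | $2^{O(\log^3 s/\epsilon^3)}$ | $\mathrm{poly}(\log s,1/\epsilon)$ |
| Bshouty, Haddad-Zaknoon [5], main theorem | uniform | $2^{O(\log^2(s/\epsilon))}$ | $\mathrm{poly}(s,1/\epsilon)$ |
| Blanc, Lange, Qiao, Tan [2], via learning | uniform | $s$ | $(s/\epsilon)^{O(\log((\log s)/\epsilon))}$ |
| Bshouty [4] and [5] | arbitrary | $s$ | exponential in $s$ |
| [5], via Ehrenfeucht and Haussler [9] | arbitrary | $2^{O(\log^2 s)}$ | $s^{O(\log s)}/\epsilon$ |
| **This paper** | **arbitrary** | $2^{O(\log^2 s)}$ | $\mathrm{poly}(s,1/\epsilon)$ |

The paper [5] also gives a distribution-free tester for depth $d$ versus depth $d^2$, with time exponential in $d$. This does not handle size-$s$ trees, whose depth can be $s-1$. Under the uniform distribution long paths can be discarded, but under an arbitrary distribution they may carry all the probability.

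**Theorem 1.** There is an absolute constant $C$ such that, for all $s\ge2$ and $\epsilon\in(0,1)$, there is a distribution-free $(s,s^{C\log s})$-tester that uses $\mathrm{poly}(s)\cdot\tilde O(1/\epsilon)$ queries and examples and runs in time $n\cdot\mathrm{poly}(s,1/\epsilon)$.

This strengthens the main theorem of [5] by removing both the assumption on the distribution and the dependence of $S$ on $\epsilon$. For the uniform distribution and $\epsilon\ge1/\mathrm{poly}(s)$, the two bounds on $\log S$ have the same order. We do not obtain polynomial $S$ or a tolerant tester.

The proof also gives a learning algorithm.

**Theorem 2.** Size-$s$ decision trees can be learned to error $\epsilon$ under any distribution, from queries and examples, in time $\mathrm{poly}(n,s,1/\epsilon)$. The hypothesis is a decision tree of size $n\cdot s^{O(\log s)}$, given by a polynomial-size circuit that maps each node to its label.

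### Outline

We maintain a hypothesis that is an XOR of polynomially many conjunctions, and define a potential $\Psi$ of range $O(\log s)$ on such functions. Let $\Delta_{i,b}$ be the drop in $\Psi$ when $x_i$ is set to $b$. Suppose that at every step some variable satisfies, approximately,
$$e^{-\lambda\Delta_{i,0}}+e^{-\lambda\Delta_{i,1}}\le1,\qquad\lambda=O(\log s).$$
Querying these variables then produces a tree of size $e^{O(\log^2s)}$. If no such variable exists, we find a point where the hypothesis differs from $f$, and update the hypothesis.

Greedy constructions that count terms or monomials appear in [5, 9, 11]. The difficulty here is that a long path can make terms cancel without falsifying any of them. Our potential measures progress towards cancellation at all scales at once.

We use two published results.

**Fact A (Beimel et al. [1]).** An *automaton of dimension $r$* computes $x\mapsto aA_{x_1}\cdots A_{x_{|x|}}b$, where $A_0,A_1$ are $r\times r$ matrices over $\mathbb F_2$. Given query access to such a function, an algorithm proposes automata, receives a counterexample to each incorrect proposal, and is correct after $\mathrm{poly}(r)$ proposals. Its time is polynomial in $r$ and the length of the counterexamples.

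A size-$s$ tree, extended by zero to strings of other lengths, has such an automaton with $r\le(n+1)s$.

**Fact B (Bshouty [4], as stated in Section 4.1 of the arXiv version of [5]).** Let $\mathcal C\subseteq\mathcal H$ be classes of $k$-juntas closed under permuting and fixing variables. Suppose that on $k$ variables a distribution-free tester distinguishes membership in $\mathcal C$ from being $\epsilon/12$-far from $\mathcal H$, with error probability $1/24$, using $q_1$ queries, $q_2$ examples and time $T$. Then on $n$ variables there is a distribution-free tester for distance $\epsilon$ with $q=\tilde O(q_1+kq_2+k/\epsilon)$ queries and examples and time $T+O(qn)$.

**Conventions.** Assume $n\ge4$. Entropies use natural logarithms. "Polynomial" means polynomial in $n$ and $s$. Subroutines that succeed "with high probability" can be amplified to failure probability $\beta$ at a cost factor $O(\log(1/\beta))$. We ignore the negligible effect of rounding reals to polynomially many bits.

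## 2. Sums of terms

All functions take values in $\mathbb F_2$. A *term* is a conjunction of literals. An *$m$-sum* is an explicit sum of at most $m$ terms. Throughout, $m$ is polynomial.

We use the extended truth table from switching theory [8]. Let $\Omega=\{0,1,\partial\}$. For $g$ on a variable set $V\subseteq[n]$, let $g_{i,0}$ and $g_{i,1}$ be its restrictions at $x_i$, and put $g_{i,\partial}=g_{i,0}+g_{i,1}$. These three *children* sum to zero, so if $g\neq0$, at least two are nonzero.

For $\psi\in\Omega^R$, let $g_\psi$ be the function on $V\setminus R$ obtained by applying these operations coordinatewise. Define
$$\operatorname{supp}(g)=\{\varphi\in\Omega^V:g_\varphi=1\},\qquad N(g)=2^{-|V|}|\operatorname{supp}(g)|.$$
Then $N$ is subadditive, and $N(g)=\frac12\sum_{c\in\Omega}N(g_{i,c})$.

The support of a term is a product of two-element sets. The factor is $\{0,1\}$ if $x_i$ is absent, and $\{b,\partial\}$ if the term requires $x_i=b$. Hence a nonzero $m$-sum has $1\le N(g)\le m$, and every $g_\psi$ is again an $m$-sum. A size-$s$ tree has $N\le s$.

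The following *basic trial* adapts the method of Karp and Luby [10]. Pad the list of terms to length $m$ with blanks and choose a random entry. If it is a term $t$, choose $\varphi\in\operatorname{supp}(t)$ uniformly, and let $k$ be the number of listed terms whose supports contain $\varphi$. If $k$ is odd, output $\varphi$ with probability $1/k$. In all other cases, fail.

The trial succeeds with probability $N(g)/m$, and its output is uniform on $\operatorname{supp}(g)$. So we can sample from the support and estimate $N(g)$ to any inverse-polynomial relative error.

For weights $u_i\ge0$, write $u(T)=\sum_{i\in T}u_i$ and $d_u(y,z)=u(\{i:y_i\ne z_i\})$. Let $z^T$ denote $z$ with the coordinates in $T$ flipped.

**Lemma 3.** Given terms $t_1,\dots,t_m$, we can find in polynomial time points whose vectors $(t_j(y))_j$ form a basis of the span of all such vectors. Given an $m$-sum $g$, a point $z$ and weights $u$, we can find $y$ with $g(y)=1$ minimizing $d_u(y,z)$, or determine that $g=0$.

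*Proof.* Associate with each prefix of an assignment the indicator vector of the terms it does not falsify. For each length, maintain a list of prefixes with independent vectors, such that the vector of any prefix is a sum of vectors of listed prefixes that are no farther from $z$.

To update the list, extend each member by both bits, sort by distance, and greedily keep independent vectors. Extension by a fixed bit acts linearly on the vectors, so the invariant is preserved. Finally, $g(y)$ is a linear function of the vector of $y$, so the last list contains a minimizer if one exists. ∎

## 3. The potential

Let $L=\lceil\log_2\log_2n\rceil$. Assign to each variable a *level* $\operatorname{lev}(i)\in\{0,\dots,L\}$, and put $R_\ell=\{i\in V:\operatorname{lev}(i)\ge\ell\}$. With $w_j=2^{-j-1}$, define
$$Z_0(g)=N(g),\qquad Z_j(g)=2^{-|R_j|}\sum_{\psi\in\Omega^{R_j}}Z_{j-1}(g_\psi)^{1-w_j}\quad(1\le j\le L).$$
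By induction, each $Z_j$ is subadditive.

For $g\ne0$, let $\mu_0^g$ be uniform on $\operatorname{supp}(g)$. To sample $\mu_j^g$, choose $\psi\in\Omega^{R_j}$ with probability proportional to its summand above, and sample the other coordinates from $\mu_{j-1}^{g_\psi}$.

Since $R_j\subseteq R_{j-1}$, we have $Z_{j-1}(g)=2^{-|R_j|}\sum_\psi Z_{j-1}(g_\psi)$. At least $2^{|R_j|}$ of the $g_\psi$ are nonzero. Thus, for a nonzero $m$-sum,
$$1\le Z_j(g)\le Z_{j-1}(g)\le m,\qquad Z_j(g)\ge m^{-w_j}Z_{j-1}(g),\tag{1}$$
$$\mu_j^g(\varphi)=\mu_{j-1}^g(\varphi)\,Z_{j-1}\big(g_{\varphi_{R_j}}\big)^{-w_j}\,\frac{Z_{j-1}(g)}{Z_j(g)}.\tag{2}$$

Write $Z=Z_L$ and $\mu=\mu_L^g$. Set
$$\alpha_0=\prod_{j=1}^L(1-w_j),\qquad\alpha_\ell=w_\ell\prod_{j=\ell+1}^L(1-w_j)\quad(\ell\ge1).$$
These numbers sum to $1$, with $\alpha_0\ge1/2$ and $\alpha_\ell\ge2^{-\ell-2}$.

**Lemma 4.** Let $I_\ell(\varphi)=-\ln\big(2^{|R_\ell|}\mu(\varphi_{R_\ell})\big)$. For every $\varphi\in\operatorname{supp}(g)$,
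$$\sum_\ell\alpha_\ell I_\ell(\varphi)=\ln Z(g).\tag{3}$$
Consequently, every distribution $\nu$ on $\operatorname{supp}(g)$ satisfies
$$F(\nu):=\sum_\ell\alpha_\ell\big(H(\nu_{R_\ell})-|R_\ell|\ln2\big)=\ln Z(g)-\sum_\ell\alpha_\ell\,\mathrm{KL}(\nu_{R_\ell}\|\mu_{R_\ell}).\tag{4}$$

*Proof.* We prove (3) with $L$ replaced by $j$, by induction on $j$. The case $j=0$ is immediate. Put $\zeta=Z_{j-1}(g_{\varphi_{R_j}})$. By (2), passing from $\mu_{j-1}$ to $\mu_j$ adds $w_j\ln\zeta+\ln Z_j-\ln Z_{j-1}$ to each $I_\ell$ with $\ell<j$. Their weighted average becomes $\ln Z_j+w_j\ln\zeta$. Also, $I_j=\ln Z_j-(1-w_j)\ln\zeta$. Combining these two quantities with weights $1-w_j$ and $w_j$ gives $\ln Z_j$.

Averaging (3) over $\nu$ gives (4). ∎

Now choose the levels independently. Put $t_\ell=2^{-2^\ell}$, give level $\ell\ge1$ probability $t_\ell$, and give level $0$ the remaining probability. For every $\ell$,
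$$\Pr[\operatorname{lev}(i)=\ell]\ge t_\ell,\qquad\Pr[\operatorname{lev}(i)\ge\ell]\le2t_\ell.\tag{5}$$
With the convention $\ln Z(0)=-1$, define
$$\Phi(g)=\mathbb E_{\operatorname{lev}}\ln Z(g),\qquad\Psi(g)=\Phi(g)+\Phi(g+1),\qquad\Delta_{i,b}=\Psi(g)-\Psi(g_{i,b}).$$
Every $m$-sum has $-1\le\Psi(g)\le2\ln(m+1)$.

## 4. Small potential drops give nearby points of opposite value

This section proves the main structural statement.

**Proposition 5.** Let $g$ be nonconstant. Then all $\Delta_{i,b}\ge0$. For every point $z$, weights $u_i\ge0$ and numbers $\eta_i\in[1/n,1]$, there is $y$ with $g(y)\ne g(z)$ and
$$d_u(y,z)\le\sum_iu_i\big(112\,\eta_i^{-4}\Delta_{i,z_i}+4\eta_i\Delta_{i,\bar z_i}\big).$$

First fix the levels, a function $g\ne0$ and a point $z$. A *guess* for coordinate $i$ is a function $\sigma_i(\varphi)\in\{\bar z_i,\partial\}$ that depends only on coordinates of level strictly greater than $\operatorname{lev}(i)$. Given guesses, define the *error set*
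$$E(\varphi)=\{i:\varphi_i\notin\{z_i,\sigma_i(\varphi)\}\}.$$

**Lemma 6.** For all guesses and weights, $v:=\min_{g(y)=1}d_u(y,z)$ satisfies $v\le2\,\mathbb E_{\varphi\sim\mu}\,u(E(\varphi))$.

*Proof.* We show that low-degree functions sum to zero over the support, and then construct a function of controlled degree whose sum is $1$.

**Step 1: degrees.** Let $P(\varphi)=\{i:\varphi_i=z_i\}$. A function $\Omega^V\to\mathbb F_2$ has *degree at most $d$* if it is a sum of functions
$$\mathbf 1[P(\varphi)=P]\prod_{i\in T}\mathbf 1[\varphi_i=\bar z_i],\qquad T\cap P=\emptyset,\quad u(T)\le d.$$
The degree of a product is at most the sum of the degrees. Both $\mathbf 1[\varphi_i=\bar z_i]$ and $\mathbf 1[\varphi_i=\partial]$ have degree at most $u_i$.

Since $g_{i,\bar z_i}+g_{i,\partial}=g_{i,z_i}$, the displayed function sums to $g(z^T)$ over $\operatorname{supp}(g)$. Hence every function of degree less than $v$ sums to zero over $\operatorname{supp}(g)$.

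**Step 2: a tensor power.** Take the product of $K$ copies of $g$ on disjoint variables, copying the levels, weights, guesses and $z$. Its support is $\mathcal S=\operatorname{supp}(g)^K$, and its value of $v$ is $Kv$. Give $\mathcal S$ the measure $\mu^K$. An *$\ell$-cell* is an assignment to all coordinates of level at least $\ell$.

Let $H_\ell=H(\mu_{R_\ell})$, and let $e_\ell$ be the expected weight of the level-$\ell$ errors in one copy. Fix $\gamma>0$. Call a point of $\mathcal S$ *light* if, for each $\ell$, its level-$\ell$ errors have weight at most $K(e_\ell+\gamma)$. By Hoeffding's inequality, there is $\delta>0$ such that the non-light points have mass at most $e^{-2\delta K}$ for all large $K$.

For $\ell\ge1$, let $B_\ell$ be the set of $\ell$-cells of mass greater than $e^{-K(H_\ell-\delta)}$. Let $B_0$ be the set of non-light points lying in none of these cells. By (3), every point of $\mathcal S$ satisfies
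$$\sum_\ell\alpha_\ell\big(-\ln(\text{mass of its }\ell\text{-cell})-KH_\ell\big)=0.$$
As $\alpha_0\ge1/2$, each point of $B_0$ has mass at least $e^{-K(H_0+\delta)}$. So the sets $B_\ell$ cover all non-light points, and
$$|B_\ell|\le e^{K(H_\ell-\delta)}\qquad(0\le\ell\le L).\tag{6}$$

Call a light point *typical* if, for each $\ell$, its $\ell$-cell has mass at most $e^{-K(H_\ell-\delta/2)}$. By the law of large numbers, typical points have mass $1-o(1)$ as $K\to\infty$.

**Step 3: interpolation.** A space of functions *interpolates* on a set $X$ if its restrictions to $X$ give all of $\mathbb F_2^X$. Let $U_\ell$ be the space of functions of the level-$\ell$ coordinates that have degree at most $K(e_\ell+\gamma)$.

Fix an $(\ell+1)$-cell. This fixes the level-$\ell$ guesses, so a level-$\ell$ assignment $\xi$ is determined by its sets $P$ and $E$. The function
$$\xi'\mapsto\mathbf 1[P(\xi')=P]\prod_{i\in E}\mathbf 1[\xi'_i=\xi_i]$$
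has degree at most $u(E)$ and equals $1$ at $\xi$. It vanishes unless $P(\xi')=P$ and $E(\xi')\supseteq E$. By triangularity, $U_\ell$ interpolates on the assignments whose error weight is at most $K(e_\ell+\gamma)$.

Applying this from level $L$ downwards shows that $U_L\cdots U_0$ interpolates on the light points. Here a product of spaces means the span of the products of their elements.

**Step 4: removing the non-light points.** We construct spaces $W_\ell\subseteq U_L\cdots U_\ell$ and sets $X_\ell$ of $\ell$-cells such that $W_\ell$ interpolates on $X_\ell$. Start at $\ell=L+1$ with the constants and the single empty assignment.

Let $Y_\ell$ consist of the $\ell$-cells of typical points whose $(\ell+1)$-cells belong to $X_{\ell+1}$. By Step 3, $W_{\ell+1}U_\ell$ interpolates on $Y_\ell$. Let $W_\ell$ be its subspace of functions that vanish on $B_\ell$. This subspace has codimension at most $|B_\ell|$, so it interpolates on some $X_\ell\subseteq Y_\ell$ with $|Y_\ell\setminus X_\ell|\le|B_\ell|$.

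By (6) and typicality, the cells discarded at each level have total mass at most $e^{-\delta K/2}$. For large $K$, therefore, $X_0$ contains a point $\varphi^*$.

Choose $a\in W_0$ with $a(\varphi^*)=1$. It vanishes on the cells of every $B_\ell$, and hence on all non-light points. Choose $b\in U_L\cdots U_0$ equal to the indicator of $\varphi^*$ on the light points. Then $\sum_{\mathcal S}ab=1$, so Step 1 gives
$$Kv\le2K\sum_\ell(e_\ell+\gamma).$$
Letting $\gamma\to0$ proves the lemma. ∎

Next we construct guesses with few errors.

**Lemma 7.** Let $g\ne0$, fix $i$, put $b=z_i$, and let $D_c=\Phi(g)-\Phi(g_{i,c})$ for $c\in\{0,1\}$. Then $D_c\ge0$. For each $\ell\le L$, one can choose a guess for $i$ for every level assignment so that
$$\mathbb E_{\operatorname{lev}}\,\mu[i\in E(\varphi)]\le14\,t_\ell^{-2}D_b+2t_\ell D_{\bar b}.$$

*Proof.* Fix the levels of the other variables. Let $\delta_c^k=\ln Z(g)-\ln Z(g_{i,c})$, computed with $\operatorname{lev}(i)=k$. We establish three facts about the corresponding measure $\mu$.

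**(a)** *Given $\varphi_{R_k\setminus\{i\}}$, each value of $\varphi_i$ has probability at most $1/2$.*

By (2), these conditional probabilities are the same under $\mu$ and $\mu_k$. They are proportional to the values of $Z_{k-1}^{1-w_k}$ (or $N$, if $k=0$) on three functions that sum to zero. By subadditivity, none of these values exceeds the sum of the other two. By averaging, (a) also holds when we condition on fewer coordinates.

**(b)** *For $c\in\{0,1\}$, we have $0\le1-2\mu[\varphi_i=c]\le2\delta_c^k$.*

The first inequality follows from (a). If $g_{i,c}=0$, the second holds because $\delta_c^k\ge1$. Otherwise, let $\nu$ be $\mu_L^{g_{i,c}}$ with $\varphi_i=c$ appended, and put $A=\sum_{j\le k}\alpha_j\ge1/2$. Then $F(\nu)=\ln Z(g_{i,c})-A\ln2$. Each divergence in (4) with index at most $k$ is at least $-\ln\mu[\varphi_i=c]$. Hence
$$\delta_c^k\ge-A\ln(2\mu[\varphi_i=c])\ge A(1-2\mu[\varphi_i=c]).$$
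In particular, $D_c\ge0$.

**(c)** *If $k<\ell$ and $\pi$ is the conditional law of $\varphi_i$ given $\varphi_{R_\ell}$, then $\mathbb E\min_c\pi_c\le12\cdot2^\ell\delta_b^\ell$.*

Consider a distribution on three values whose probabilities are at most $1/2$ and whose smallest probability is $p$. Its collision probability is at most $(1-p)/2+p/3$, so its entropy is at least $\ln2+p/3$.

Now move $i$ to level $\ell$ while keeping the measure $\mu$. By (a), $F(\mu)$ increases by
$$\sum_{k<j\le\ell}\alpha_j\big(H(\varphi_i\mid\varphi_{R_j})-\ln2\big)\ge\tfrac13\alpha_\ell\,\mathbb E\min_c\pi_c,$$
where the sets $R_j$ are those before the move. By (4), the increase is at most $\delta_b^\ell-\delta_b^k\le\delta_b^\ell$. This proves (c).

If $k<\ell$, guess whichever of $\bar b,\partial$ is more likely under $\pi$. The conditional error probability is
$$\min(\pi_{\bar b},\pi_\partial)\le\min_c\pi_c+(1-2\pi_b).$$
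Indeed, the right side equals $1-\pi_b$ if $\pi_b$ is smallest, and otherwise the inequality follows from (a). By (b) and (c), the error probability is at most $12\cdot2^\ell\delta_b^\ell+2\delta_b^k$.

If $k\ge\ell$, guess $\bar b$. By (b), the error probability is
$$\mu[\varphi_i=\partial]\le\delta_0^k+\delta_1^k=2\delta_b^k+d,\qquad d=\ln Z(g_{i,b})-\ln Z(g_{i,\bar b}).$$
The quantity $d$ does not depend on $k$, and its mean is $D_{\bar b}-D_b\le D_{\bar b}$.

Average over all levels. By (5), $\mathbb E\delta_b^\ell\le D_b/t_\ell$, so the error probability is at most
$$2D_b+12\cdot2^\ell D_b/t_\ell+2t_\ell D_{\bar b}.$$
The lemma follows because $2^\ell\le1/t_\ell$. ∎

*Proof of Proposition 5.* By Lemma 7, the drops in $\Phi(g)$ and $\Phi(g+1)$ are nonnegative, so each is at most the drop in $\Psi$. For each $i$, take the least $\ell$ with $t_\ell\le\eta_i$. It exists because $t_L\le1/n$, and it satisfies $t_\ell\ge\eta_i^2/2$. Apply Lemma 6 to $g+g(z)$ with the guesses of Lemma 7, and average over the levels. ∎

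## 5. Estimating the potential

Naive nested sampling would cost a polynomial factor at each of the $L$ levels. We avoid this by using unbiased estimators of negative powers.

**Lemma 8.** For an $m$-sum $g$, we can estimate $\Psi(g)$ to any inverse-polynomial additive error in polynomial time, with high probability.

*Proof.* We can test whether $g=0$, and otherwise $0\le\ln Z(g)\le\ln m$. By sampling the levels, it suffices to estimate $\ln Z(g)$ for fixed levels and $g\ne0$.

Let $\Lambda=\lceil C_1\ln(ns)\rceil$ for a large constant $C_1$, and let $\Gamma=2e\Lambda$. Define
$$\rho_0(g)=\frac{N(g)}m\ge\frac1m,\qquad\rho_j(g)=\frac{Z_j(g)}{\Gamma Z_{j-1}(g)}\ge\frac{m^{-w_j}}\Gamma.$$
Then $Z_j=m\Gamma^j\rho_0\cdots\rho_j$. An *ideal $j$-trial* on $g$ succeeds with probability $\rho_j(g)$ and, on success, returns a sample from $\mu_j^g$. It suffices to simulate these trials within any prescribed inverse-polynomial total variation distance, since repeated trials then estimate each $\rho_j(g)$.

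The basic trial is an ideal $0$-trial. Given ideal trials of orders less than $j$, put $w=w_j$ and proceed as follows.

1. Repeat $(j-1)$-trials on $g$ until one returns $\varphi$. Put $g'=g_{\varphi_{R_j}}$.
2. For each $k<j$, let $K_k$ be the number of $k$-trials on $g'$ up to and including the first success.
3. Return $\varphi$ with probability $\min(1,X/\Gamma)$, where
$$X=(m\Gamma^{j-1})^{-w}\prod_{k<j}\ \prod_{a=1}^{K_k-1}(1+w/a).$$

If $K$ is geometric with success probability $\rho$, the binomial series gives $\mathbb E\prod_{a<K}(1+w/a)=\rho^{-w}$. Hence $\mathbb E[X\mid\varphi]=Z_{j-1}(g')^{-w}$. By (2), the trial is ideal apart from the truncation in step 3.

To bound its effect, use $\prod_{a<K}(1+w/a)\le(eK)^w$. We can couple $K_k$ with an exponential variable $Y_k$ of mean one so that $\rho_k(g')K_k\le1+Y_k$. Since $Z_{j-1}(g')\ge1$ and $jw\le1$, we get $X\le\max_ke(1+Y_k)$. Also, $\mathbb E(1+Y_k)^\Lambda\le e\,\Lambda!$. So the truncation error is at most
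$$\mathbb E(X/\Gamma)^\Lambda\le ej\,2^{-\Lambda}.$$

Abort a repetition of $0$-trials after $\Lambda m$ attempts, and a repetition of $k$-trials, $k\ge1$, after $\lceil\Lambda\Gamma m^{w_k}\rceil$ attempts. An ideal repetition aborts with probability at most $e^{-\Lambda}$.

A $j$-trial uses $j+1$ repetitions of lower order, and $\sum_kw_k\le1/2$. The total number of trials in the recursion is therefore at most
$$m^2(\Lambda L)^{O(L)}\le(ns)^{O(1+\log C_1)}.$$
By induction, the total variation error is at most this number times $O(L2^{-\Lambda})$. A sufficiently large $C_1$ makes it as small as required. ∎

## 6. A good variable or a counterexample

Set $\lambda=10^5\ln s$. By Lemma 8, we can compute estimates satisfying
$$\Delta_{i,b}\le\hat\Delta_{i,b}\le\Delta_{i,b}+\frac1{\lambda n}.\tag{7}$$
Call variable $i$ *good* if $e^{-\lambda\hat\Delta_{i,0}}+e^{-\lambda\hat\Delta_{i,1}}\le1+1/n$.

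**Lemma 9.** Let $g$ be a nonconstant $m$-sum. Suppose (7) holds and no variable is good. Given query access to a size-$s$ tree $f$ on the same variables, we can find a point where $f\ne g$ in polynomial time, with high probability.

*Proof.* Let $a_i\le b_i$ be the two numbers $\lambda\hat\Delta_{i,0}$ and $\lambda\hat\Delta_{i,1}$. Call the corresponding values of $x_i$ *cheap* and *costly*.

Since $e^{-a_i}+e^{-b_i}>1+1/n$, we have $b_i<\ln n$ and $a_i<\ln2$. It follows that $a_i\le2(1-e^{-a_i})<2e^{-b_i}$. Together with $a_i\le b_i$, this gives
$$a_i\le2b_ie^{-b_i/2}.$$

Choose $z$ with independent coordinates, where $z_i$ is costly with probability $q_i=\frac12e^{-b_i/10}$. Put $\gamma=1/(8n)$ and
$$c_i=\gamma+\frac1\lambda\begin{cases}228\,b_ie^{-b_i/10}&\text{if }z_i\text{ is cheap},\\116\,b_i&\text{if }z_i\text{ is costly}.\end{cases}$$
Apply Proposition 5 with $\eta_i=e^{-b_i/10}$ in the first case and $\eta_i=1$ in the second. For all weights $u$, there is a point $y$ with
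$$g(y)\ne g(z),\qquad d_u(y,z)\le\sum_ic_iu_i.\tag{8}$$
Lemma 3 finds such a point.

Fix a size-$s$ tree for $f$ that repeats no variable on a path, and let $Q$ be the set of variables it reads on $z$. The event $i\in Q$ is independent of $z_i$. By the chain rule, the leaf reached has entropy
$$\sum_i\Pr[i\in Q]\,H(z_i)\le\ln s.$$
Since $H(z_i)\ge q_ib_i/10$, we have
$$\mathbb E[c_i-\gamma]\le572\,q_ib_i/\lambda\le5720\,H(z_i)/\lambda.$$
Thus $\mathbb E\sum_{i\in Q}(c_i-\gamma)<1/16$. With probability at least $1/2$,
$$\sum_{i\in Q}c_i\le1/4.\tag{9}$$

We do not know $Q$, so we use iterative reweighting, as in [7]. Start with $u_i=1/c_i$. In each of $T=\lceil8n\ln n\rceil$ rounds, find $y$ satisfying (8), and multiply $u_i$ by $1+\gamma/c_i$ whenever $y_i\ne z_i$. Each round multiplies $\sum_ic_iu_i$ by at most $1+\gamma$, so its final value is at most $ne^{\gamma T}$.

Suppose (9) holds and every $y$ found differs from $z$ somewhere in $Q$. Then some $i\in Q$ is updated at least $4c_iT$ times. Since $1+\gamma/c_i\ge2^{\gamma/c_i}$, it ends with $c_iu_i\ge16^{\gamma T}>ne^{\gamma T}$, a contradiction.

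So under (9), some $y$ agrees with $z$ on $Q$. Then $f(y)=f(z)$ while $g(y)\ne g(z)$. Querying $z$ and all $T$ points reveals a counterexample. Repeating with fresh $z$ amplifies the success probability. ∎

## 7. Keeping the hypothesis short

The intermediate hypotheses of Fact A need not be short sums of terms. We show that each one can be either converted to a short sum or refuted. The rank argument below is the connection between sparsity and AND-matrices from [6].

**Lemma 10.** Given an $m$-sum $g$ with $N(g)\ge4s$ and query access to $f$ with $N(f)\le s$, we can find a point where $f\ne g$ in polynomial time, with high probability.

*Proof.* Draw $\varphi$ uniformly from $\operatorname{supp}(g)$. Give each term weight $1$, and process the variables in order.

At variable $i$, choose $y_i$ so that the terms requiring $x_i=\bar y_i$ carry at most half of the total weight, breaking ties in a fixed way. Call these terms *contrary*. If $\varphi_i=y_i$, *freeze* $x_i$ to $y_i$ and set the contrary weights to zero. Otherwise, leave $x_i$ free and double the contrary weights.

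This procedure partitions $\Omega^V$ into boxes, each of whose factors is $\{y_i\}$ or $\{\bar y_i,\partial\}$. For any function $h$, let $M(h)$ be the number of points of $\operatorname{supp}(h)$ in the box containing $\varphi$. The identity
$$h=h_{i,\bar y_i}+\mathbf 1[x_i=y_i]\,h_{i,\partial}$$
shows that $M(h)$ is the number of monomials of $h$, after freezing, in the literals $\mathbf 1[x_i=y_i]$.

A box is chosen with probability $M(g)/|\operatorname{supp}(g)|$. Hence $\mathbb E[M(f)/M(g)]\le N(f)/N(g)\le1/4$, and $M(f)<M(g)$ with probability at least $3/4$.

The final weight of a term $t$ is $M(t)$. Let $W$ be the final total weight. To bound it, suppose first that $\varphi$ is uniform on $\operatorname{supp}(t)$ for one listed term $t$. When $t$ is not contrary, freezing has probability $1/2$, and the total weight is unchanged in expectation. When $t$ is contrary, its weight doubles and the total grows by a factor of at most $3/2$.

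If $t$ is contrary $k$ times, then $W\ge2^k$, and so
$$\mathbb E\,W^{1/3}\le\mathbb E\big[W(2/3)^k\big]\le m.$$
Since $N(g)\ge1$, the uniform measure on $\operatorname{supp}(g)$ is at most the sum of the uniform measures on the supports of the terms. For our actual choice of $\varphi$, therefore, $\mathbb E\,W^{1/3}\le m^2$. With probability at least $1/2$, both $W\le(4m^2)^3$ and $M(f)<M(g)$.

Discard the attempt if $W>(4m^2)^3$. Otherwise, list the $r=M(g)$ monomials of the frozen $g$. They are linearly independent, so Lemma 3 gives sets $T_1,\dots,T_r$ of free variables such that the matrix $A$ of their values at the points $y^{T_a}$ is invertible.

Each monomial $p$ satisfies $p(y^{T\cup T'})=p(y^T)p(y^{T'})$. Therefore
$$\big[g(y^{T_a\cup T_b})\big]_{a,b}=AA^{\mathsf T}$$
has rank $r$. The corresponding matrix for $f$ has rank at most $M(f)$. If $M(f)<r$, one of these $r^2$ points is a counterexample. Repeat to amplify. ∎

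**Lemma 11.** Let $m_0=\lceil25e^4s^2\rceil$. Given an automaton $h$ of polynomial dimension and query access to a size-$s$ tree $f$, we can, in polynomial time and with high probability, either write $h$ on $\{0,1\}^n$ as an $m_0$-sum or find a point where $h\ne f$.

*Proof.* We first show how to compress any $m$-sum $g$ to at most $e^4N(g)^2$ terms, using a pseudo-Kronecker expansion [8]. A function can be written using any two of its children:
$$g=\bar x_ig_{i,0}+x_ig_{i,1}=g_{i,0}+x_ig_{i,\partial}=g_{i,1}+\bar x_ig_{i,\partial}.$$
If the children have $N$-values $a\le b\le c$, then $N(g)\ge b+a/2$, so $a^2+b^2\le N(g)^2$.

Estimate the three values within a factor $e^{\pm1/n}$. Keep the two children with the smallest estimates, discard zero functions, and recurse. The sum of $N^2$ over the nodes at one depth grows by a factor of at most $e^{4/n}$ per step. Every nonzero node has $N\ge1$, so each depth has at most $e^4N(g)^2$ nodes. The leaves give the required terms.

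Now let $r$ be the dimension of $h$. Working forwards, compute for each $k$ a set $P_k$ of at most $r$ prefixes of length $k$ whose row vectors $aA_{x_1}\cdots A_{x_k}$ span the row vectors of all such prefixes. Take $P_0$ to consist of the empty prefix.

Working backwards from $k=n$, we express the restriction $h_p$ as an $m_0$-sum for each $p\in P_k$. Each of $h_{p0}$ and $h_{p1}$ is a known sum of functions $h_{p'}$ with $p'\in P_{k+1}$. So $h_p$ is a $2rm_0$-sum. Estimating $N(h_p)$ establishes either $N(h_p)\le5s$ or $N(h_p)\ge4s$. In the first case, compress it. In the second, apply Lemma 10 to $h_p$ and $f_p$. ∎

## 8. The tester

### The implicit tree

Let $h$ be an $m_0$-sum, and put
$$B=\lambda\big(2\ln(m_0+1)+1\big)+2=O(\log^2s).$$
The procedure $\mathrm{Walk}(h,x)$ starts with $g=h$ and loss $0$, and repeats the following steps.

1. If $g$ is constant, return its value.
2. If the loss exceeds $B$, return *fail*.
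3. Compute the estimates $\hat\Delta_{i,b}$ for $g$. If no variable is good, return *stuck*.
4. Take the first good variable $i$. Let $p_0,p_1$ be proportional to $e^{-\lambda\hat\Delta_{i,0}},e^{-\lambda\hat\Delta_{i,1}}$, with $p_0+p_1=1$. Read $x_i$, add $-\ln p_{x_i}$ to the loss, and replace $g$ by $g_{i,x_i}$.

For every setting of its random coins, Walk is a decision tree in $x$. At each depth, the values $e^{-\text{loss}}$ sum to at most $1$, and every internal node has loss at most $B$. So, even if the estimates are wrong, the tree has size at most
$$S:=ne^B+1=n\cdot s^{O(\log s)}.\tag{10}$$

If the estimates satisfy (7), each step adds at most $\lambda\Delta_{i,x_i}+2/n$ to the loss. The potential drops telescope, so the total loss is at most $B$, and Walk does not return *fail*.

### The algorithm

Run the learner of Fact A. Let $J=\mathrm{poly}(n,s)$ bound its number of proposals on size-$s$ trees. For each proposal $h$, do the following.

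1. Apply Lemma 11, obtaining an $m_0$-sum or a counterexample.
2. Draw $t=\lceil\epsilon^{-1}\ln(10J)\rceil$ fresh examples. Run Walk on each of them with fresh coins.
3. If a walk returns a value different from $f(x)$, use $x$ as a counterexample. If a walk is stuck, apply Lemma 9 to the current restrictions of $h$ and $f$ to obtain a counterexample.
4. If all $t$ walks return the correct value, accept.

As soon as a counterexample is found, give it to the learner and move to the next proposal. Reject if a walk returns *fail*, or if the learner or a subroutine fails or exceeds the bounds that hold for size-$s$ trees.

The algorithm runs in time $\mathrm{poly}(n,s,1/\epsilon)$. It makes $\mathrm{poly}(n,s)$ queries and draws $\mathrm{poly}(n,s)/\epsilon$ examples.

**Completeness.** Suppose $f$ is a size-$s$ tree. Then so is every restriction of $f$. Amplify the subroutines so that all of them succeed with probability at least $9/10$. In that event, every proposal leads to acceptance or to a true counterexample. There are at most $J$ proposals, so the algorithm accepts.

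**Soundness.** Suppose $f$ is $\epsilon$-far from all trees of size at most $S$. Fix a proposal and the coins of a walk, and label the *fail* and *stuck* leaves with $0$. By (10), the resulting tree errs with probability at least $\epsilon$. So the walk returns the correct value on a fresh example with probability at most $1-\epsilon$. The algorithm accepts with probability at most $J(1-\epsilon)^t\le1/10$.

### Proof of Theorem 1

Use this tester on $k=\max(s,4)$ variables, where (10) gives $S=s^{O(\log s)}$, and reduce its error probability by repetition. Apply Fact B with $\mathcal C$ the class of size-$s$ trees and $\mathcal H$ the class of $k$-juntas computed by trees of size at most $S$. Both classes are closed under permuting and fixing variables. A function that is far from all size-$S$ trees is far from $\mathcal H$. The resulting tester uses $\mathrm{poly}(s)\cdot\tilde O(1/\epsilon)$ queries and examples and runs in time $n\cdot\mathrm{poly}(s,1/\epsilon)$. ∎

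### Proof of Theorem 2

Run the algorithm on all $n$ variables with parameter $\epsilon/10$. It accepts some $h$ with probability at least $9/10$. Call $h$ *inaccurate* if the probability that $\mathrm{Walk}(h,x)$ does not return $f(x)$, over both $x$ and the coins, exceeds $\epsilon/10$. By the soundness calculation, an inaccurate $h$ is accepted with probability at most $1/10$.

Fix fresh random coins for Walk and output the resulting tree, with *fail* and *stuck* leaves labelled $0$. If $h$ is not inaccurate, Markov's inequality shows that this tree has error at most $\epsilon$ with probability at least $9/10$. The overall success probability exceeds $2/3$. The size of the tree is bounded by (10), and its node labels are computable in polynomial time from $h$ and the coins. ∎
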